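\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[A thin-very tall $C^*$-algebra]{A thin-very tall scattered $C^*$-algebra with no commutative counterpart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is consistent with ZFC that there is a scattered $C^*$-algebra of countable width and Cantor-Bendixson height $\omega_2$, while no commutative $C^*$-algebra has this width and height. So scattered $C^*$-algebras can have cardinal sequences which no locally compact scattered space and no superatomic Boolean algebra has. Our algebra acts on $\ell_2$ and is stable and fully noncommutative. This answers questions of Ghasemi and Koszmider. The algebra is added by forcing with finite-dimensional approximations governed by walks on ordinals. Commutative examples are excluded by rotating such approximations through many small angles.
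\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and goals}
A central problem about locally compact scattered spaces, or equivalently about superatomic Boolean algebras, is how tall such a space can be when all its Cantor-Bendixson levels are countable. Juh\'asz and Weiss obtained all heights below $\omega_2$ in ZFC (\cite{jw}). Spaces of countable width and height $\omega_2$ are called thin-very tall. The continuum hypothesis (CH) rules them out, and Just showed that adding Cohen reals to a model of CH does not produce one (\cite{just}). Their consistency is a theorem of Baumgartner and Shelah (\cite{bs}). It was extended to all heights below $\omega_3$ by Mart\'{\i}nez (\cite{martinez}), and other approaches can be found in \cite{irrgang, vv}.

Ghasemi and Koszmider carried this programme over to $C^*$-algebras in \cite{gk}. For a $C^*$-algebra $\A$ let $\I_0=\{0\}$, let $\I_{\nu+1}/\I_\nu$ be the ideal of $\A/\I_\nu$ generated by the minimal projections, and take closures of unions at limit ordinals. The algebra is scattered if some $\I_\nu$ is equal to $\A$, and the least such $\nu$ is its height. It has countable width if all the quotients $\I_{\nu+1}/\I_\nu$ are separable, and it is thin-very tall if moreover its height is $\omega_2$. It is fully noncommutative if each of these quotients is isomorphic to the algebra of all compact operators on a Hilbert space.

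Fully noncommutative algebras of countable width and height $\omega_1$ exist in ZFC (\cite{gk, gk2}). The thin-very tall algebras of \cite[Theorem 7.2]{gk}, on the other hand, come from tensoring a commutative example with $\K(\ell_2)$. The introduction of \cite{gk} raises the following problems.

\begin{question}\label{q}\
\begin{enumerate}
\item Do the consistent commutative examples have stable and fully noncommutative versions?
\item Does noncommutativity create new possibilities for the height and the width? Or is the combinatorics of a scattered $C^*$-algebra always carried by some commutative scattered algebra?
\end{enumerate}
\end{question}

The closest earlier results on (2) concern subalgebras. There are nonseparable scattered $C^*$-algebras all of whose commutative subalgebras are separable (\cite{ad, bk}), and under $\diamondsuit$ Hida and Koszmider constructed a fully noncommutative one (\cite{hk}). These results leave room for an unrelated commutative algebra of the same height and width. As far as we know, no difference between the two classes has been found in terms of these invariants.

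\subsection{The main result}

\begin{theorem}\label{main}
Assume CH. There is a cardinal preserving forcing extension in which $2^\omega=\omega_2$ and the following hold:
\begin{enumerate}
\item There is a stable, fully noncommutative, thin-very tall scattered $C^*$-algebra, and it is a subalgebra of $\B(\ell_2)$.
\item There is no commutative thin-very tall $C^*$-algebra. Equivalently, there is no thin-very tall locally compact scattered space.
\end{enumerate}
\end{theorem}
\begin{proof} See Proposition \ref{ccc} and Theorems \ref{algebra} and \ref{no-space}.
\end{proof}

So Question \ref{q} (1) has a positive answer for the theorem of Baumgartner and Shelah. For Question \ref{q} (2), new possibilities consistently do occur: in our model the commutative counterpart is missing from the whole universe, and not only from the subalgebras and quotients of one algebra. Theorem \ref{main} has to be a consistency result, since a thin-very tall algebra embeds in $\B(\ell_2)$ and has density $\omega_2$. We do not address the question of \cite{gk} about height $\omega_3$.

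\subsection{The method}
As in \cite{bs}, a $\sigma$-closed preparation is followed by a ccc forcing with finite conditions. The preparation (Section 3) adds a variant of Jensen's square sequence (\cite{jensen}), on which we use Todorcevic's walks (\cite{walks}). The conditions of the second forcing (Section 4) are finite sets of strict norm inequalities, as in model-theoretic forcing (\cite{mt}). They are witnessed by finite-dimensional representations; approximations of this general kind were used for scattered algebras in \cite{hk}. The countable chain condition follows from the regularity of countable subforcings, as for semi-Cohen algebras (\cite{bjz}). The algebra is obtained in Section 5.

To exclude commutative examples we start with isomorphic names, as one does in the Cohen model, but the contradiction has a different source. A point of a space lies either inside or outside a given neighbourhood of a higher point, and this exact relation passes along chains of any finite length. Our conditions, in contrast, survive small perturbations. So one copy of a condition can be turned, in many small steps, from a position parallel to another copy to a position orthogonal to it, without affecting the relation between the corresponding points (Sections 6 and 7). This idea is inspired by Hjorth's turbulence (\cite{hjorth}).

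\subsection{Notation and terminology}
For forcing we follow \cite{kunen}. If $\PP\subseteq\PP'$ are posets with the same compatibility relation on $\PP$, then a reduction of $p\in\PP'$ is an element of $\PP$ all of whose extensions in $\PP$ are compatible with $p$. We call $\PP$ regular in $\PP'$ if every $p\in\PP'$ has a reduction.

For sets of ordinals, $A<B$ means that every element of $A$ is smaller than every element of $B$. A block is an interval $[\gamma,\gamma+\omega)$, where $\gamma$ is zero or a limit ordinal. Ideals of $C^*$-algebras are closed and two-sided. We use the following consequence of \cite[Theorems 1.2 and 1.4]{gk}. If $(\I_\nu)_{\nu\leq\theta}$ is a continuous chain of ideals from $\{0\}$ to $\A$, and each $\I_{\nu+1}/\I_\nu$ is essential in $\A/\I_\nu$ and isomorphic to $\K(\ell_2)$, then $\A$ is scattered and this chain is its Cantor-Bendixson sequence.

\section{Review of the commutative case}

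\begin{lemma}\label{commutative}
Suppose that there is a commutative thin-very tall $C^*$-algebra. Then there are a ring $\B$ of subsets of $\omega$, which is the union of a continuous increasing sequence $(\B_\xi)_{\xi<\omega_2}$ of ideals of cardinality at most $\omega_1$, and sets $U_{\xi,n}\in\B\setminus\B_\xi$ for $\xi<\omega_2$, $n\in\omega$, such that:
\begin{enumerate}
\item $U_{\xi,n}\cap U_{\xi,n'}=\emptyset$ for $n\neq n'$.
\item If $\xi<\xi'$, then $U_{\xi,n}\cap U_{\xi',m}\in\B_\xi$ or $U_{\xi,n}\setminus U_{\xi',m}\in\B_\xi$.
\item For fixed $\xi<\xi'$ and $m$, the second alternative holds for infinitely many $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra is $C_0(\Omega)$, where $\Omega$ is locally compact and scattered, of height $\omega_2$, with countably infinite levels. Identify its dense set of isolated points with $\omega$, and compact open sets with their traces on $\omega$. Let $\B$ consist of all compact open sets and $\B_\xi$ of those which miss the derivative $\Omega^{(\xi)}$. Let the $U_{\xi,n}$ be pairwise disjoint compact open neighbourhoods of the points of level $\xi$, each meeting $\Omega^{(\xi)}$ in one point. The ring $\B_\xi$ is generated by the $U_{\eta,n}$ with $\eta<\xi$. Items (2) and (3) hold because $U_{\xi',m}$ contains or omits each point of level $\xi$, and contains infinitely many of them.
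\end{proof}

\section{Frames and walks}

\subsection{Frames}

\begin{definition}\label{frame}
A frame is a countable union of blocks $S\subseteq\omega_2$ with $0\in S$, together with ladders $C_\beta\subseteq S\cap\beta$ for $\beta\in S$, such that:
\begin{enumerate}
\item $C_{\nu+1}=\{\nu\}$. For a limit $\beta$, the ladder $C_\beta$ is a union of blocks and is cofinal in $S\cap\beta$.
\item (Coherence) If $\xi<\beta$ are limit ordinals in $S$ and $C_\beta\cap\xi$ is cofinal in $S\cap\xi$, then $C_\beta$ and $C_\xi$ agree on a final segment of $S\cap\xi$.
\end{enumerate}
A frame $S'$ with ladders $C'_\beta$ extends $S$, written $S'\leq S$, if $S\subseteq S'$ and for every $\beta\in S$ we have $C_\beta\subseteq C'_\beta$ and $S\cap\beta<C'_\beta\setminus C_\beta$. The poset of frames is denoted by $\FF$.
\end{definition}

Final segments are meant to be nonempty. Coherence at $\xi$ is automatic if $S\cap\xi$ has a last block. For a limit $\xi$, the initial segment $S\cap\xi$ is a frame extended by $S$.

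For $\nu<\beta$ in $S$, the walk from $\beta$ to $\nu$ is the finite sequence given by $\beta_0=\beta$ and $\beta_{i+1}=\min(C_{\beta_i}\setminus\nu)$, which ends at $\nu$. Its last term before $\nu$ is denoted by $e(\nu,\beta)$. If the walk passes through $c>\nu$, then $e(\nu,\beta)=e(\nu,c)$. The next lemma is immediate from the definitions.

\begin{lemma}\label{old-walks}
Suppose that $S'\leq S$, $\beta\in S$ and $\nu\in S'\cap\beta$. If $\nu\in S$, then the walk from $\beta$ to $\nu$ is the same in both frames. Otherwise it passes through $\min(S\setminus\nu)$.
\end{lemma}

\begin{lemma}\label{entry}
Suppose that $\gamma\leq c$ belong to a frame $S$ and $\gamma$ is a limit ordinal. Let $E=E(\gamma,c)=\{\nu\in S\cap\gamma: e(\nu,c)\geq\gamma\}$.
\begin{enumerate}
\item $E$ agrees with $C_\gamma$ on a final segment of $S\cap\gamma$.
\item For a limit $\eta\in S\cap\gamma$, the set $E\cap\eta$ is either bounded in $S\cap\eta$ or agrees with $C_\eta$ on a final segment of $S\cap\eta$.
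\item If $\nu\in(S\cap\gamma)\setminus E$, then $e(\nu,c)=e(\nu,\min(E\setminus\nu))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c=c_0>\dots>c_n=\gamma$ be the walk from $c$ to $\gamma$. For $\nu\in S\cap\gamma$ let $i(\nu)$ be the least $i$ such that $C_{c_i}$ meets $[\nu,\gamma)$. The walk from $c$ to $\nu$ begins with $c_0,\dots,c_{i(\nu)}$ and then goes to $\nu'=\min(C_{c_{i(\nu)}}\setminus\nu)<\gamma$. So $\nu\in E$ if and only if $\nu\in C_{c_{i(\nu)}}$. The function $i$ is nondecreasing and has finite range, so (1) and (2) follow from coherence. It is constant on $[\nu,\nu']$, so $\nu'=\min(E\setminus\nu)$, which gives (3).
\end{proof}

\subsection{Amalgamations}\label{amalgams}
Suppose that $R\cup T_1$, $R\cup T_2,\dots$ are isomorphic frames, where $R<T_1<T_2<\dots$ and the $T_i$ are nonempty. Put $\xi_i=\min T_i$. Fix a cofinal union of blocks $K_1\subseteq T_1$ which contains the first block of $T_1$ and in which every block has only finitely many predecessors. Let $K_i$ be its copy in $T_i$. We define
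$$X_N=R\cup T_1\cup\dots\cup T_N.$$
All the ladders are kept, except that $K_i$ is added to the ladder of $\xi_{i+1}$ for $i<N$.

This is a frame. Indeed, $K_i$ is cofinal below an ordinal of $T_i$ only if there is a last block below that ordinal, the ladders of the $\xi_i$ have the same trace on $R$, and for $i>1$ no ladder of an ordinal above $\xi_i$ is cofinal in $T_{i-1}$. The frame $X_N$ extends each $R\cup T_i$, and also each $R\cup T_i\cup T_{i+1}\cup\dots\cup T_j$, viewed as a copy of $X_{j-i+1}$. Hence walks from $T_j$ to $R$ stay in $R\cup T_j$, and
\begin{equation}\label{outer}
e(\nu,\beta)=e(\nu,\xi_{i+1})\quad\text{if }\nu\in T_i,\ \beta\in T_j,\ i<j.
\end{equation}
If $\nu$ lies in the first block of $T_i$, this value is $\xi_{i+1}$.

\begin{proposition}\label{prep}
$\FF$ is $\sigma$-closed, and under CH it satisfies the $\omega_2$-chain condition. Every ordinal below $\omega_2$ belongs to densely many frames.
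\end{proposition}
\begin{proof}
Let $S$ be the union of a decreasing sequence $(S_n)$, with the unions of the ladders. If $S_n\cap\beta$ is cofinal in $S\cap\beta$ for some $n$, then the ladder of $\beta$ stabilizes, and otherwise it grows cofinally. So item (1) of Definition \ref{frame} holds. If $\xi<\beta$ are in $S_n$, then $C_\beta\cap\xi$ no longer changes after stage $n$. If it is cofinal in $S\cap\xi$, then neither does $C_\xi$, and coherence follows from that of $S_n$.

Under CH, among $\omega_2$ frames there are two of the form $R\cup T_1$, $R\cup T_2$ as above, and $X_2$ extends both.

Finally, let us add to $S$ a new block starting at $\gamma$. If $\xi=\min(S\setminus\gamma)$ exists, give $\gamma$ the old ladder of $\xi$ and add the new block to the ladder of $\xi$. Otherwise give $\gamma$ a cofinal ladder in which every block has finitely many predecessors.
\end{proof}

An \emph{embedding} of a frame $Y$ into a frame $Z$ is an increasing map $\iota:Y\to Z$ such that:
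\begin{itemize}
\item $e(\nu,\beta)=e(\nu,\beta')$ if and only if $e(\iota\nu,\iota\beta)=e(\iota\nu,\iota\beta')$;
\item if $\nu\in Z$ is not in the range of $\iota$, then $e(\nu,\iota\beta)$ is the same for all $\beta$ with $\iota\beta>\nu$.
\end{itemize}
By Lemma \ref{old-walks}, the inclusion of a frame into its extension is an embedding. A \emph{lower extension} of $X_N$ is a frame $Y\leq X_N$ such that $R<Y\setminus X_N<T_1$.

\begin{lemma}\label{insertion}
Suppose that $Y=X_M\cup L$ is a lower extension of $X_M$, that $Z$ is a lower extension of $X_N$ with $L<Z\setminus R$, and that $i_1<\dots<i_M\leq N$. Let $Z'=Z\cup L$, where $L$ keeps its ladders, and the part in $L$ of the $Y$-ladder of $\xi_1$ is added to the ladder of $\xi=\min(Z\setminus R)$. Then $Z'$ is a frame and $Z'\leq Z$. The map $\iota$ which fixes $R\cup L$ and sends $T_j$ onto $T_{i_j}$ is an embedding of $Y$ into $Z'$.
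\end{lemma}
\begin{proof}
By coherence in $Z$ and in $Y$, every ladder of either frame which is cofinal in $R$ agrees with $C_{\xi_1}$ on a final segment of $R$. This gives coherence at $\min L$, and the other instances are inherited from $Y$ or $Z$.

The map $\iota$ copies all walks ending in $R$. Walks from above $L$ into $L$ pass through $\xi_1$ in $Y$ and through $\xi$ in $Z'$, and these two ordinals have the same ladder on $L$. Walks from $X_N$ into $Z\setminus X_N$ pass through $\xi_1$. For walks ending in some $T_i$ apply \eqref{outer}.
\end{proof}

In particular, taking $L=\emptyset$, the indices $i_1<\dots<i_M$ determine an embedding of $X_M$ into $X_N$. We call such embeddings \emph{natural}.

\begin{lemma}\label{root}
Suppose that $R'\leq R$, that $R$ is cofinal in $R'$, and that $R$ is an initial segment of a frame $Z$. Then $R'\cup Z$, with the ladders of $R'$ on $R'$ and those of $Z$ elsewhere, is a frame extending both $R'$ and $Z$.
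\end{lemma}
\begin{proof}
Only coherence for $\beta\in Z\setminus R$ and $\xi\in R'$ needs checking. Let $C_\beta\cap\xi$ be cofinal in $R'\cap\xi$, and put $\xi^*=\min(R\setminus\xi)$. Then $C_\beta$ agrees with $C_{\xi^*}$ on a final segment of $R'\cap\xi$ by coherence in $Z$, and $C_{\xi^*}$ agrees with $C_\xi$ on such a segment by coherence in $R'$.
\end{proof}

\section{Finite-dimensional approximations}

\subsection{Generators and models}

\begin{definition}
A cluster in a frame $S$ is a sequence $\kappa=((F_1,\lambda_1),\dots,(F_m,\lambda_m),n)$, where $n\in\omega$, each $F_i$ is a nonempty finite subset of $S$, and $\lambda_i$ is a partial function from $F_i\setminus\{\max F_i\}$ into $\omega$. A generator is a pair $g=(\kappa,i)$ with $1\leq i\leq m$. Its stops are the elements of $F_i$, and its level is $\ell(g)=\max F_i$.

The colour of $g$ at $\nu\in S\cap\ell(g)$ is the label $(\kappa,\lambda_i(\nu))$ if $\lambda_i(\nu)$ is defined. Otherwise it is the ordinal $e(\nu,\beta)$, where $\beta$ is the least stop of $g$ above $\nu$.

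The countable set of all generators is denoted by $\Gamma(S)$. We call $g$ basic if $m=|F_1|=1$.
\end{definition}

Colours at old levels do not change when the frame is extended. For a finite $\Sigma\subseteq\Gamma(S)$, the generators in $\Sigma$ of level above $\nu$ are partitioned by their colours at $\nu$ into \emph{classes at $\nu$}.

A \emph{representation} of $\Sigma$ assigns to each $g\in\Sigma$ an orthogonal projection on a fixed finite-dimensional, possibly zero, Hilbert space. Given representations $\pi_\nu$ indexed by ordinals, a \emph{sum above $\nu$} is any representation unitarily equivalent to a direct sum of a zero representation and finitely many $\pi_{\nu'}$ with $\nu'>\nu$, repetitions being allowed.

\begin{definition}
A model on $\Sigma$ is a family $(\pi_\nu)_{\nu\in a}$ of representations of $\Sigma$ on spaces $\HH_\nu$, where $a\subseteq S$ is finite and contains the levels of all elements of $\Sigma$, such that for every $\nu\in a$:
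\begin{enumerate}
\item[(M1)] $\pi_\nu(g)=0$ if $\ell(g)<\nu$, and $\pi_\nu(g)$ has rank one if $\ell(g)=\nu$.
\item[(M2)] On each class at $\nu$, the representation $\pi_\nu$ agrees with some sum above $\nu$ acting on $\HH_\nu$.
\end{enumerate}
Polynomials are noncommutative polynomials in the generators, with coefficients in $\mathbb Q+i\mathbb Q$ and no constant term. The norm of $P$ in the model is $\max_\nu\|\pi_\nu(P)\|$.

The poset $\PP_S$ consists of all finite sets of inequalities $\|P\|<t$, with $t$ rational, which hold simultaneously in some model. It is ordered by reverse inclusion.
\end{definition}

Two conditions are compatible if and only if their union is a condition. An inequality which holds in the $\pi_{\nu'}$ with $\nu'>\nu$ holds in every sum above $\nu$. We may always add to $a$ new levels with zero spaces. We will often use the following consequence of (M1) and (M2).

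\begin{lemma}\label{one-class}
Suppose that no element of $\Delta\subseteq\Sigma$ has level $\nu$, and all elements of $\Delta$ of level above $\nu$ have the same colour at $\nu$. Then $\pi_\nu$ agrees on $\Delta$ with a sum above $\nu$.
\end{lemma}

An embedding of frames acts on clusters, and hence on generators and inequalities, by moving all the stops.

\begin{lemma}\label{embedding}
Suppose that $\iota:Y\to Z$ is an embedding and $p$ is a finite set of inequalities over $\Gamma(Y)$. Then $p\in\PP_Y$ if and only if $\iota p\in\PP_Z$.
\end{lemma}
\begin{proof}
The map $\iota$ sends classes at $\nu$ onto classes at $\iota\nu$, so it carries models to models. Conversely, restrict a model of $\iota p$ to the generators in the range of $\iota$. Lemma \ref{one-class} applies at every level outside the range of $\iota$. So these levels can be deleted one by one, substituting the corresponding sums in (M2).
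\end{proof}

\begin{lemma}\label{enlarge}
Suppose that $(\pi_\nu)_{\nu\in a}$ is a model on $\Sigma$ and $\nu\in a$. Each of the following changes can be made, keeping the norms of the old polynomials.
\begin{enumerate}
\item A new generator $g$ of level $\nu$ can be added, with $\pi_\nu(g)$ any prescribed rank one projection.
\item $\pi_\nu$ can be replaced by $\pi_\nu\oplus\sigma$, where $\sigma$ is any sum above $\nu$, without changing the higher levels.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\pi_{\nu'}(g)=0$ for $\nu'>\nu$. Going down through the levels $\nu'<\nu$, take a sum $\tau$ above $\nu'$ which witnesses (M2) for the old members of the class of $g$, and put $\pi_{\nu'}(g)=\tau(g)$. If there are no such members, take $\tau=0$.

(2) Going down through the levels $\nu'<\nu$, add to $\pi_{\nu'}$ copies of $\sigma$. For each class at $\nu'$ we need at least as many copies as have been added in total to the summands witnessing (M2). The remaining copies form a sum above $\nu'$.
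\end{proof}

\subsection{Shadows of conditions}\label{shadows}
Suppose that $X=R\cup T$ and $Y=R\cup L\cup T$ are frames with $Y\leq X$, $R<L<T$ and $L\neq\emptyset$. Put $\gamma=\min L$. Given $p\in\PP_Y$, we will imitate its part in $L$ near the top of $R$, and so obtain a reduction of $p$ in $\PP_X$.

Fix a model $(\pi_\nu)_{\nu\in a}$ of $p$ on a set $\Delta$, where $a$ contains all stops of elements of $\Delta$ and $a\cap L=\{\beta_1<\dots<\beta_k\}\neq\emptyset$. If $T\neq\emptyset$, fix a \emph{guide}. By this we mean $\xi\in T$ such that every stop $\beta\in T$ of an element of $\Delta$ satisfies $\beta\geq\xi$, and the walk from $\beta$ to any $\nu\in T\cap\xi$ passes through $\xi$. For example, $\min T$ is a guide.

Call $g\in\Delta$ \emph{old} if $g\in\Gamma(X)$, and \emph{new} otherwise. Call it \emph{moving} if it has a stop in $L$. Moving generators are new. By Lemma \ref{old-walks}, at levels in $R$ only moving generators can have colours in $L$, and they have no colours in $T$.

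If $\ell(g)\geq\gamma$, let $E_g=E(\gamma,c)$, where $c$ is the least stop of $g$ outside $R$. By Lemma \ref{entry} (1) choose $\mu\in C_\gamma$ above $a\cap R$ such that all the $E_g$, and also $E(\gamma,\xi)$, agree with $C_\gamma$ on $[\mu,\gamma)$. Put $\mu_i=\mu+i-1$ for $1\leq i\leq k$. These ordinals belong to $C_\gamma$.

Next choose $\mu=\eta_0>\eta_1>\dots>\eta_n=0$, including all elements of $a\cap R$, such that $\eta_{j+1}\in C_{\eta_j}$ and for each $g$
\begin{equation}\label{chain}
E_g\cap[\eta_{j+1},\eta_j)\ \text{ is empty or equal to }\ C_{\eta_j}\cap[\eta_{j+1},\eta_j).
\end{equation}
This is done by recursion. If $\eta_j$ is a limit, then any large enough $\eta_{j+1}\in C_{\eta_j}$ works, by Lemma \ref{entry} (2).

For each level, fix an injective coding by natural numbers of the colours that elements of $\Delta$ have at this level. We now define generators $h(g),f(g)\in\Gamma(X)$ for $g\in\Delta$. Except for the cases in which they are declared equal to $g$, they are all members of one cluster, which is different from the clusters of the elements of $\Delta$.

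If $\ell(g)\geq\gamma$, the stops of $h(g)$ are:
\begin{itemize}
\item the stops of $g$ in $R\cup T$;
\item those $\eta_j$ above all stops of $g$ in $R$ for which $\eta_j\in E_g$ or $\eta_{j+1}\in E_g$;
\item those $\mu_i$ for which $\beta_i\leq\ell(g)$;
\item the guide $\xi$, if $\ell(g)\in T$.
\end{itemize}
A stop $\nu<\mu$ is labelled if the colour of $g$ at $\nu$ is not an ordinal in $R$. A stop $\nu\in T$ is labelled if $g$ has a label at $\nu$. In both cases we use the code of the colour of $g$ at $\nu$. A stop $\mu_i$ with $\beta_i<\ell(g)$ is labelled by the code of the colour of $g$ at $\beta_i$.

If $g$ is old, put $f(g)=g$. If $g$ is moving, put $f(g)=h(g)$. For any other $g$, let $f(g)$ have the same stops as $g$, labelled at the same places by the codes of the colours of $g$. If $\ell(g)<\gamma$, put $h(g)=f(g)$. Finally, extend $f$ to $\Gamma(X)$ as the identity.

\begin{lemma}\label{colours}
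Suppose that $\nu\in X\setminus\{\mu_1,\dots,\mu_k\}$, that $g\in\Delta$ satisfies $\ell(g)\geq\gamma$ and $\ell(h(g))>\nu$, and that $c$ is the colour of $g$ at $\nu$.
\begin{enumerate}
\item If $c\in R$, or if $\nu\in T$ and $c$ is an ordinal, then $h(g)$ has colour $c$ at $\nu$.
\item Otherwise the colour of $h(g)$ at $\nu$ depends only on $\nu$ and $c$. For $\nu\in a$ it is the label coding $c$.
\item If $\mu_k<\nu<\gamma$, then the colour of $h(g)$ at $\nu$ is $e(\nu,\xi)$.
\end{enumerate}
Consequently, for $\nu$ as above, if $g,g'\in\Delta\cup\Gamma(X)$ have the same colour at $\nu$ and $f(g),f(g')$ have levels above $\nu$, then $f(g),f(g')$ have the same colour at $\nu$.
\end{lemma}
\begin{proof}
For $\nu\in T$ the claims follow from the definition of a guide. Item (3) is clear, and for such $\nu$ it implies (1) and (2), by Lemma \ref{entry} (3) and the choice of $\mu$. The claims are also clear if $\nu$ is a labelled stop of $g$ or lies below a stop of $g$ in $R$. So assume that $\nu<\mu$ and that $c$ is computed from the least stop of $g$ outside $R$.

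Let $\nu\in E_g$, so that $c\geq\gamma$. If $\nu$ is one of the $\eta_j$, then it is a labelled stop of $h(g)$. Otherwise $\eta_{j+1}<\nu<\eta_j$ for some $j$. By \eqref{chain}, $\nu\in C_{\eta_j}$ and $\eta_j$ is the next stop of $h(g)$. So $h(g)$ has colour $\eta_j$ at $\nu$. This proves (2).

Let $\nu\notin E_g$, and put $\nu'=\min(E_g\setminus\nu)\leq\mu$. Then $c=e(\nu,\nu')\in R$. By \eqref{chain}, $h(g)$ has no stop in $(\nu,\nu')$. If $\nu'$ is one of the $\eta_j$, it is the next stop. Otherwise $\eta_{j+1}<\nu'<\eta_j$, where $\eta_{j+1}\in E_g$ and so $\eta_{j+1}<\nu$. Then the next stop is $\eta_j$, and $\min(C_{\eta_j}\setminus\nu)=\nu'$. In both cases $h(g)$ has colour $c$, which proves (1).

For the last statement, $f$ preserves colours which are ordinals in $X$ or labels of clusters in $X$. A colour in $L$ is shared only by moving generators, and (2) applies. Any other label is replaced by its code.
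\end{proof}

For each inequality $\|P\|<t$ in $p$ choose a rational $t'<t$ such that $\|P\|<t'$ holds in the fixed model. Choose a rational $\delta>0$ such that moving each projection by at most $\delta$ changes the norm of each such $P$ by less than $t-t'$. Let $hP$ be obtained from $P$ by replacing each $g$ with $h(g)$. A \emph{shadow} of $p$ is any set $p^*$ obtained in this way and consisting of the inequalities
$$\|hP\|<t'\quad\text{and}\quad\|h(g)-f(g)\|<\delta\quad(g\in\Delta).$$

\begin{lemma}\label{lifting}
Every shadow $p^*$ of $p$ belongs to $\PP_X$ and is a reduction of $p$.
\end{lemma}
\begin{proof}
Rename the levels $\beta_i$ of the fixed model as $\mu_i$, and represent both $h(g)$ and $f(g)$ by the projections of $g$. We claim that the colour of $h(g)$ or $f(g)$ at a renamed level determines the colour of $g$ at the original level. For levels in $a\cap X$ this follows from Lemma \ref{colours} and the definition of $f$. At $\mu_i$, the generator $h(g)$ has the label coding the colour of $g$ at $\beta_i$. If $f(g)\neq h(g)$, then $f(g)$ has no label of the new cluster at $\mu_i$, and $g$, being not moving, has colour $e(\beta_i,\min T)$ at $\beta_i$. So (M2) holds, and we have a model of $p^*$.

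Now let $p^*\subseteq r\in\PP_X$. Let $(\sigma_\nu)_{\nu\in b}$ be a model of $r$ in $X$, on a set $\Sigma$ containing all $h(g)$ and $f(g)$, where $\mu_1,\dots,\mu_k\in b$. We extend it to a model on $\Sigma\cup\Delta$ with the additional levels $\beta_1,\dots,\beta_k$. For new $g$ and $\nu\in b$ put
$$\sigma_\nu(g)=\sigma_\nu(f(g)).$$

Observe first that if $B\subseteq\Delta$ lies in one class at $\beta_i$, then $h[B]$ lies in one class at $\mu_i$. By Lemma \ref{colours} (3), Lemma \ref{one-class} applies to $h[B]$ at every level between $\mu_k$ and $\gamma$. Therefore:
\begin{itemize}
\item[$(*)$] on $h[B]$, the representation $\sigma_{\mu_i}$ agrees with a sum of a zero representation, some $\sigma_{\mu_j}$ with $j>i$, and some $\sigma_\nu$ with $\nu\in T$.
\end{itemize}

We define $\sigma_{\beta_i}$ on the space of $\sigma_{\mu_i}$, by downward recursion on $i$, so that for $g\in\Delta$
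\begin{equation}\label{close}
\|\sigma_{\beta_i}(g)-\sigma_{\mu_i}(h(g))\|\leq\delta,\qquad\sigma_{\beta_i}(g)=\sigma_{\mu_i}(h(g))\ \text{ if $g$ is moving.}
\end{equation}
Let $B_i$ consist of the elements of $\Delta$ with colour $e(\beta_i,\min T)$ at $\beta_i$, where $B_i=\emptyset$ if $T=\emptyset$. It contains all elements of $\Delta$ of level in $T$ which are not moving. Take the sum given by $(*)$ for $B_i$ and replace each $\sigma_{\mu_j}$ in it by $\sigma_{\beta_j}$. This gives a representation $\tau_i$ of $\Sigma\cup\Delta$. Put $\sigma_{\beta_i}(g)=\tau_i(g)$ for $g\in\Sigma\cup B_i$, and $\sigma_{\beta_i}(g)=\sigma_{\mu_i}(h(g))$ for all other $g$. For $g\in B_i$, \eqref{close} holds summand by summand, by the inductive hypothesis and by $p^*$. For other $g$ it is trivial.

The condition $r$ holds at the new levels because it holds in each $\tau_i$. The condition $p$ holds at all levels by $p^*$, \eqref{close} and the choice of $\delta$. Condition (M1) is clear. It remains to check (M2).

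At $\beta_i$, the class of colour $e(\beta_i,\min T)$ is represented by $\tau_i$. Every other class consists of moving generators, and (M2) follows from $(*)$ and \eqref{close}.

At $\mu_i$, every moving generator has a colour in $L$, because $\mu_i\in E_g$. So a class containing a moving generator consists of moving generators, and on it $\sigma_{\mu_i}$ agrees with $\sigma_{\beta_i}$. On the other classes $f$ preserves the colour at $\mu_i$, so (M2) is inherited from the model of $r$.

At any other $\nu\in b$, let $B$ be a class. By the last statement of Lemma \ref{colours}, Lemma \ref{one-class} applies to $f[B]$ in the model of $r$. The sum which it provides works for $B$ as well.
\end{proof}

\begin{proposition}\label{regular}
If $S'\leq S$, then $\PP_S$ is regular in $\PP_{S'}$.
\end{proposition}
\begin{proof}
Compatibility is preserved by Lemma \ref{embedding}. Split $S'\setminus S$ into maximal pieces not separated by elements of $S$, and enumerate them increasingly as $(L_\alpha)$. Let $S_\alpha=S\cup\bigcup_{\alpha'<\alpha}L_{\alpha'}$. Ordinals of $S_\alpha$ below $L_\alpha$ keep their $S'$-ladders, and those above $L_\alpha$ keep their $S$-ladders. This gives a continuous decreasing sequence of frames from $S$ to $S'$. Lemma \ref{lifting} applies to each successor step. At limit steps we have $\PP_{S_\alpha}=\bigcup_{\alpha'<\alpha}\PP_{S_{\alpha'}}$, because conditions and models are finite. The result follows by induction.
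\end{proof}

\section{The noncommutative case: the generic algebra}

From now on the ground model $V$ satisfies CH. Let $G_0\subseteq\FF$ be generic. In $V[G_0]$ put $\PP=\bigcup_{S\in G_0}\PP_S$ and $\Gamma=\bigcup_{S\in G_0}\Gamma(S)$. Let $G\subseteq\PP$ be generic over $V[G_0]$. By Proposition \ref{regular}, for $S\in G_0$ the filter $G_S=G\cap\PP_S$ is $\PP_S$-generic.

\begin{proposition}\label{ccc}
$\PP$ is ccc in $V[G_0]$. So $V[G_0][G]$ has the same cardinals as $V$, and each of its reals belongs to $V[G_S]$ for some $S\in G_0$. In particular it satisfies $2^\omega\leq\omega_2$.
\end{proposition}
\begin{proof}
Let $\dot A$ be an $\FF$-name for a maximal antichain of $\PP$. Below any frame we can build a decreasing sequence $(S_n)$ such that every $p\in\PP_{S_n}$ is compatible with some $q\in\PP_{S_{n+1}}$ which $S_{n+1}$ forces into $\dot A$. The union $S$ forces that $\dot A\cap\PP_S$ is predense in $\PP_S$, and so in $\PP$ by regularity. Hence $S$ forces that $\dot A\subseteq\PP_S$, which is countable. The rest follows from Proposition \ref{prep} and CH.
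\end{proof}

\begin{theorem}\label{algebra}
In $V[G_0][G]$ there is a stable, fully noncommutative, thin-very tall $C^*$-subalgebra of $\B(\ell_2)$. In particular $2^\omega=\omega_2$.
\end{theorem}
\begin{proof}
For a polynomial $P$ over $\Gamma$, let $\|P\|$ be the infimum of all $t$ such that the inequality $\|P\|<t$ belongs to an element of $G$. Given a condition $p$, we may extend it by a bound on $\|P\|$ which is within $\varepsilon$ of the infimum of the norms of $P$ in the models of $p$. So for any finitely many polynomials and any $\varepsilon>0$, some condition in $G$ has the property that in each of its models their norms are within $\varepsilon$ of the values just defined. It follows that we have defined a $C^*$-seminorm for which the generators are projections. Let $\A$ be the resulting $C^*$-algebra, and let $\I_\nu$ be the closed linear span of the generators of level below $\nu$. These spaces form a continuous chain with $\I_{\omega_2}=\A$.

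By Lemma \ref{enlarge} (1) we can add basic generators to any model so that, for each of its levels $\nu$, the generators of level $\nu$ span $\B(\HH_\nu)$. Then by (M1) every element of $\bigoplus_{\nu'<\nu}\B(\HH_{\nu'})$ is the value of a linear combination of generators of level below $\nu$. So if $P$ has norm less than $t$ at all levels $\geq\nu$ of a model of $p$, then $p$ has an extension which forces $\|P+\I_\nu\|\leq t$. Density arguments now give the following, where $g,g'$ have level $\nu$ and $P$ is any polynomial.
\begin{enumerate}
\item[(a)] $\I_\nu$ is an ideal. Indeed, a product involving a generator of level below $\nu$ vanishes at all levels $\geq\nu$.
\item[(b)] $gPg\in\C g+\I_\nu$, because $\pi_\nu(g)$ has rank one. Also $\|g+\I_\nu\|=1$, because in every model $g$ is at distance at least $1$ from the span of the lower generators.
\item[(c)] Modulo $\I_\nu$, $g$ is a limit of basic generators of level $\nu$. To see this, add a basic generator with the same projection on $\HH_\nu$.
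\item[(d)] Some generator $g''$ of level $\nu$ satisfies $gg''\notin\I_\nu$ and $g'g''\notin\I_\nu$. Here we add $g''$ so that $\pi_\nu(gg''g)=t\pi_\nu(g)$ and $\pi_\nu(g'g''g')=t\pi_\nu(g')$ with $t\geq1/2$.
\item[(e)] $\|P+\I_\nu\|=\sup\{\|Pg+\I_\nu\|:\ell(g)=\nu\}$. For this, use Lemma \ref{enlarge} (2) to make $\pi_\nu$ contain all higher representations, and put $t=\|\pi_\nu(P)\|$. Add $g$ such that $\pi_\nu(gP^*Pg)=t^2\pi_\nu(g)$. Then we can force both $\|P+\I_\nu\|$ to be at most $t+\varepsilon$ and $\|Pg+\I_\nu\|$ to be at least $t-\varepsilon$.
\end{enumerate}
By (b) and (d), the ideal $\I_{\nu+1}/\I_\nu$ is spanned by mutually equivalent minimal projections. So it is isomorphic to the algebra of compact operators on a Hilbert space. It is separable by (c), and essential in $\A/\I_\nu$ by (e). It is infinite-dimensional, since a unital essential ideal is the whole algebra and $\I_{\nu+1}\neq\A$. Thus $\A$ is scattered, fully noncommutative and thin-very tall.

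By \cite[Proposition 5.3]{gk}, the Cantor-Bendixson sequence of the stable algebra $\A\otimes\K(\ell_2)$ is $(\I_\nu\otimes\K(\ell_2))_{\nu\leq\omega_2}$. So this algebra has the same properties. It has an essential ideal isomorphic to $\K(\ell_2)$, and hence embeds in $\B(\ell_2)$. Its density is $\omega_2$, so $2^\omega\geq\omega_2$.
\end{proof}

\section{Rotating the approximations}

We work with the frames $X_N$ of Subsection \ref{amalgams}. For $q\in\PP_{X_2}$ and $i<j\leq N$, let $q^{i,j}\in\PP_{X_N}$ be the image of $q$ under the natural embedding given by $i,j$. The next lemma is the place where noncommutativity is essential.

\begin{lemma}\label{rotation}
Suppose that $q,s\in\PP_{X_2}$ and $q^{1,2}\cup s^{2,3}\in\PP_{X_3}$. Then there is $k\geq2$ with the following property. If $N=2k+2$ and the numbers $1,\dots,N$ are listed as
$$w_1<\dots<w_k<y_1<\dots<y_{k-1}<y_0<z<y_k,$$
then
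$$s^{y_0,z}\cup\bigcup_{1\leq l\leq k}\big(q^{w_l,y_{l-1}}\cup q^{w_l,y_l}\big)\in\PP_{X_N}.$$
\end{lemma}
\begin{proof}
Fix a model $(\pi_\nu)_{\nu\in a}$ of $q^{1,2}\cup s^{2,3}$, where $a$ contains all the stops. Choose $k$ so large that, for $\varepsilon=\pi/(2k)$, the inequalities hold in every representation which is within $\varepsilon$, on each generator, of some $\pi_\nu\oplus0$.

By an \emph{edge} we mean the set of generators occurring in one of the $2k+1$ conditions in the statement. Let $\Sigma$ be the union of all edges, and let $\Sigma_i$ be the union of the edges which involve the index $i$. Give the indices $w_l$ type $1$, the indices $y_l$ type $2$, and $z$ type $3$. The type of $\nu\in a\setminus R$ is the $j$ for which $\nu\in T_j$. If $i$ has the same type as $\nu$, then $\nu^i$ denotes the copy of $\nu$ in $T_i$. Mapping each $T_i$ onto $T_j$, where $j$ is the type of $i$, sends each $g\in\Sigma$ to a generator $\bar g$ of the fixed model. By \eqref{outer} we have:
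\begin{enumerate}
\item[(i)] If $g,g'\in\Sigma_i$ have the same colour at $\nu^i$, then $\bar g,\bar g'$ have the same colour at $\nu$. At levels in $R$ the analogous statement holds for all $g,g'\in\Sigma$.
\item[(ii)] At a level $\nu\in T_i$, all generators of level above $\nu$ from edges not involving $i$ have colour $e(\nu,\xi_{i+1})$. These edges have no generators of level $\nu$.
\end{enumerate}

Put $\theta_{w_l}=\theta_{y_l}=l\varepsilon$ and $\theta_z=0$. Put $\theta_g=\theta_i$ if $\ell(g)\in T_i$, and $\theta_g=0$ if $\ell(g)\in R$. Let $\Pi_\theta$ be the projection of $\C^2$ onto the line through $(\cos\theta,\sin\theta)$. For $\nu\in a\setminus R$ define a representation of $\Sigma$ on $\HH_\nu\otimes\C^2$ by
$$\rho_\nu(g)=\pi_\nu(\bar g)\otimes\Pi_{\theta_g}.$$
The two indices of an edge have angles differing by at most $\varepsilon$, so $\rho_\nu$ satisfies all the required inequalities. Note also that if $\pi_\nu$ agrees on $\{\bar g:g\in B\}$ with a sum of some $\pi_{\nu'}$ and a zero representation, then $\rho_\nu$ agrees on $B$ with the corresponding sum of the $\rho_{\nu'}$. Let $\rho_\nu^i$ agree with $\rho_\nu$ on generators of level at least $\xi_i$ and vanish on the others.

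We build a model $(\sigma_\nu)$ on $\Sigma$ from the top down. Condition (M1) will be evident at each step.

\smallskip
\emph{Step 1: the indices $y_k$, $z$, $y_0$.} For $i=y_0$ and $i=z$, let $\sigma_{\nu^i}(g)=\pi_\nu(\bar g)$ if $g\in\Sigma_{y_0}$, and $\sigma_{\nu^i}(g)=0$ otherwise. For $i=y_k$ do the same with $\Sigma_{y_k}$ in place of $\Sigma_{y_0}$. Condition (M2) is inherited through (i); for $i=y_k$, summands of type $3$ are replaced by zero representations. Each edge is represented either as in $\pi_\nu$ or by zero. Since $\Pi_0$ and $\Pi_{\pi/2}$ are complementary,
$$\rho^{y_0}_\nu\cong\sigma_{\nu^{y_0}}\oplus\sigma_{\nu^{y_k}}\quad\text{for $\nu$ of type $2$},\qquad\rho_\nu\cong\sigma_{\nu^z}\oplus0\quad\text{for $\nu$ of type $3$}.$$

\smallskip
\emph{Step 2: the indices $i=y_{k-1},\dots,y_1$.} We assume that, for $\nu$ of type $2$, the representation $\rho^{i+1}_\nu$ is a sum of representations already defined, and we arrange the same for $\rho^i_\nu$.

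If $\nu$ lies in the first block of $T_2$, put $\sigma_{\nu^i}=\rho^i_\nu$. Otherwise let $\sigma_{\nu^i}$ agree with $\rho_\nu$ on generators of level in $T_i$ and vanish on the others. In this second case also choose a new level $\nu^\circ$ in the first block of $T_i$, above the copies of the elements of $a$ in this block, and put $\sigma_{\nu^\circ}=\rho^i_\nu$.

For $\nu$ outside the first block, (M2) at $\nu^i$ is inherited through (i). Consider a level in the first block of $T_i$. There the generators of level above $T_i$ form a class by themselves, of colour $\xi_{i+1}$, and on this class we have $\rho^{i+1}_\nu$. The other classes consist of generators of level in $T_i$. For them (M2) is inherited through (i) at $\nu^i$, and is witnessed by $\sigma_{\nu^i}$ at $\nu^\circ$. Edges involving $i$ are represented as in $\rho_\nu$, and the others as in $\rho^{i+1}_\nu$ or by zero.

After this step, every $\rho_\nu$ with $\nu$ of type $2$ or $3$ is a sum of representations already defined and a zero representation.

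\smallskip
\emph{Step 3: the indices $i=w_l$.} Go down through the $\nu$ of type $1$. Let $\sigma_{\nu^i}$ agree with $\rho_\nu$ on $\Sigma_i$ and vanish on generators of level below $\nu^i$. Let $B$ be a class at $\nu^i$. By (i), $\rho_\nu$ agrees on $B\cap\Sigma_i$ with a sum of a zero representation and some $\rho_{\nu'}$ with $\nu'>\nu$. Replace each $\rho_{\nu'}$ of type $1$ in this sum by $\sigma_{\nu'^i}$. We obtain a sum above $\nu^i$, and we use it to define $\sigma_{\nu^i}$ on the rest of $B$. So (M2) holds. Edges involving $i$ are represented as in $\rho_\nu$. By (ii), every other edge is represented as in a sum above $\nu^i$.

\smallskip
\emph{Step 4: resetting the angles.} For $g$ of level outside $R$, let $i(g)$ be the index such that $T_{i(g)}$ contains the least stop of $g$ outside $R$. We claim that for every $\nu\in a\setminus R$ and every $i$, the representation $\rho_\nu$ agrees on $\{g:i(g)=i\}$ with a sum of representations already defined and a zero representation. For $\nu$ of type $2$ or $3$ this was noted above. If $\nu$ and $i$ both have type $1$, use $\sigma_{\nu^i}$. In the remaining case the generators $\bar g$ have a common colour at each level in $T_1$, and Lemma \ref{one-class} reduces the claim to types $2$ and $3$.

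By Lemma \ref{entry} (1) there are distinct $\mu_\nu\in R$ above $a\cap R$, for $\nu\in a\setminus R$, such that every $g$ of level outside $R$ has its colour at $\mu_\nu$ in $T_{i(g)}$. For such $g$ put
$$\sigma_{\mu_\nu}(g)=\pi_\nu(\bar g)\otimes\Pi_{\theta_g-\theta_{i(g)}},$$
and let $\sigma_{\mu_\nu}$ vanish on the other generators. On a class at $\mu_\nu$ the index $i(g)$ is constant, so $\sigma_{\mu_\nu}$ is conjugate there to $\rho_\nu$ by a rotation of $\C^2$. Hence (M2) follows from the claim. Moreover $\sigma_{\mu_\nu}(g)$ is within $\varepsilon$ of $\pi_\nu(\bar g)\otimes\Pi_0$.

\smallskip
\emph{Step 5: the levels $\nu\in a\cap R$.} Going down, define $\sigma_\nu$ on $\HH_\nu\otimes\C^2$. If $\ell(g)\leq\nu$, put $\sigma_\nu(g)=\pi_\nu(\bar g)\otimes\Pi_0$. Let $B$ be a class at $\nu$. By (i), $\pi_\nu$ agrees on $\{\bar g:g\in B\}$ with $W(\bigoplus\pi_{\nu'}\oplus0)W^*$ for some unitary $W$. Define $\sigma_\nu$ on $B$ by the same formula, with $W\otimes1$ in place of $W$, and with $\sigma_{\nu'}$ or $\sigma_{\mu_{\nu'}}$ in place of $\pi_{\nu'}$, according to whether $\nu'\in R$ or not. Then (M2) holds, and by induction $\sigma_\nu(g)$ is within $\varepsilon$ of $\pi_\nu(\bar g)\otimes\Pi_0$ for all $g$.

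By the choice of $k$, the inequalities hold at the levels defined in Steps 4 and 5 as well.
\end{proof}

\section{There is no commutative counterpart}

\begin{theorem}\label{no-space}
In $V[G_0][G]$ there is no commutative thin-very tall $C^*$-algebra.
\end{theorem}

The rest of the section is devoted to the proof. Suppose that a condition $(S_0,p_0)$ of the iteration, with $p_0\in\PP_{S_0}$, forces that $\dot\B$, $\dot\B_\xi$ and $\dot U_{\xi,n}$ are as in Lemma \ref{commutative}.

\subsection{Isomorphic names}
In the extension, let $\RR_\xi$ be the family of subsets of $\omega$ which belong to $V[G_S]$ for some $S\in G_0$ with $S\subseteq\xi$. By CH in $V$ we have $|\RR_\xi|\leq\omega_1$. The sequences $(\RR_\xi\cap\B)$ and $(\B_\xi)$ are increasing, have union $\B$, and are continuous at ordinals of cofinality $\omega_1$. The iteration satisfies the $\omega_2$-chain condition. So there is a club of $\omega_2$ in $V$ such that, if $D$ is the set of its elements of cofinality $\omega_1$, then $(S_0,p_0)$ forces
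\begin{equation}\label{low}
\RR_\xi\cap\B=\B_\xi\quad\text{for all }\xi\in D.
\end{equation}

For $\xi\in D$ choose a frame $S_\xi\leq S_0$ containing $\xi$, and $\PP_{S_\xi}$-names $u_{\xi,n}$ for subsets of $\omega$, such that $(S_\xi,p_0)$ forces $u_{\xi,n}=\dot U_{\xi,n}$ for all $n$. By the pressing down lemma and CH, for $\omega_2$ many $\xi$ the frame $S_\xi\cap\xi$ is a fixed $R\supseteq S_0$, and the frames $S_\xi$ are isomorphic by isomorphisms which preserve the names.

Fix $\zeta\in D$ above $R$. Then choose such ordinals $\xi_1<\xi_2<\dots$ above $\zeta$ so that $S_{\xi_i}=R\cup T_i$ with $T_1<T_2<\dots$. Write $u^i_n$ for $u_{\xi_i,n}$. The frames $X_N$ are now defined, and $(X_N,p_0)$ forces $u^i_n=\dot U_{\xi_i,n}$ for $i\leq N$. There are uncountably many blocks between $R$ and $\zeta$. So the new part of a lower extension of $X_N$ can always be moved, by an isomorphism, into this interval, leaving room for countably many blocks below it.

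\begin{definition}
Suppose that $x$ is a Boolean combination of names $u^i_n$ with $i\leq M$. We say that $q\in\PP_{X_M}$ marks $x$ if there are a lower extension $Y=X_M\cup L$ with $L\neq\emptyset$, a $\PP_{R\cup L}$-name $v$, and $p\in\PP_Y$ forcing $x=v$, such that $q$ contains a shadow of $p$ with the guide $\xi_1$.
\end{definition}

\begin{lemma}\label{marks}
After replacing $R$ by a suitable $R'\leq R$ in which $R$ is cofinal, the following hold whenever $M\geq2$, $p_0\subseteq r\in\PP_{X_M}$ and $m,n\in\omega$:
\begin{enumerate}
\item Some extension of $r$ marks $u^1_n\cap u^M_m$ or $u^1_n\setminus u^M_m$.
\item Some extension of $r$ marks $u^1_{n'}\setminus u^M_m$ for some $n'\neq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{root}, such a replacement preserves the setting described above. Consider one instance of (1) or (2), and take a generic filter containing $(X_M,r)$. By Lemma \ref{commutative} and \eqref{low}, one of the names $x$ in question has its value in $\RR_{\xi_1}$. So this value lies in $V[G_{S\cap\xi_1}]$ for some $S\in G_0$ with $S\leq X_M$. Write $S\cap\xi_1=R'\cup L$, where $R$ is cofinal in $R'$ and $R'<L$. We may assume that $L\neq\emptyset$.

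As in the proof of Proposition \ref{regular}, $Y=R'\cup L\cup X_M$ is a frame extended by $S$, and it is a lower extension of $R'\cup X_M$. Since $G_Y$ is generic, some $p\in\PP_Y$ containing $r$ forces $x=v$ for a $\PP_{R'\cup L}$-name $v$. This is a statement about objects of $V$. We replace $R$ by $R'$. By Lemma \ref{root} and Proposition \ref{regular}, the statement survives all further replacements of this kind.

Repeat this $\omega$ times with suitable bookkeeping, and let the final $R$ be the union. Every instance over the final $R$ appears at some finite stage, so it has a witness $Y,p,v$ as above. If $p^*$ is a shadow of $p$, then it is compatible with $p\supseteq r$, and $r\cup p^*$ is the required extension.
\end{proof}

A mark keeps its meaning when it is copied by any natural embedding.

\begin{lemma}\label{transfer}
Suppose that $q\in\PP_{X_M}$ marks $x$, that $\iota:X_M\to X_N$ is a natural embedding, that $Z$ is a lower extension of $X_N$, and that $\iota q\subseteq r\in\PP_Z$. Then, after moving $Z\setminus X_N$ if necessary, there are a lower extension $Z'\leq Z$ of $X_N$ and $r'\in\PP_{Z'}$ containing $r$ which forces $\iota x\in V[G_{Z'\cap\xi_1}]$.
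\end{lemma}
\begin{proof}
Let $Y=X_M\cup L$, $v$, $p$ and $p^*\subseteq q$ witness that $q$ marks $x$. Place $L$ below $Z\setminus R$, and let $Z'=Z\cup L$ and $\iota:Y\to Z'$ be as in Lemma \ref{insertion}.

Apply the construction of Subsection \ref{shadows} to the frames $Z'\leq Z$, the condition $\iota p$, and the image of the model of $p$. The ordinal $\iota\xi_1$ is a guide by Lemma \ref{old-walks}, since $Z$ extends the frame consisting of $R$ and all the $T_i$ from $\iota\xi_1$ on. The map $\iota$ fixes $R\cup L$, copies walks ending in $R$, and preserves equality and inequality of colours at each level. So the sets $E_g$ are unchanged, and we may use the same $\mu$, the same $\eta_j$ and the same codes. Hence $\iota p^*$ is a shadow of $\iota p$. By Lemma \ref{lifting}, $r'=r\cup\iota p$ is a condition.

It remains to see that $\iota p$ forces $\iota x=\iota v$. The posets of the frames $R\cup T_i$ and $R\cup L$ are regular in $\PP_{Z'}$. So otherwise there would be $n\in\omega$ and finitely many conditions from these posets, jointly compatible with $\iota p$, which decide the membership of $n$ in $\iota v$ and in the names making up $\iota x$, so as to put $n$ in the symmetric difference. The union of these conditions and $\iota p$ lies in the range of $\iota$. By Lemma \ref{embedding} its preimage is a condition of $\PP_Y$. It extends $p$ and forces $x\neq v$, a contradiction.
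\end{proof}

\subsection{Proof of Theorem \ref{no-space}}
Applying Lemma \ref{marks} (2) twice, find $n\neq n'$ and $s\in\PP_{X_2}$ containing $p_0$ which marks
$$u^1_n\setminus u^2_0\quad\text{and}\quad u^1_{n'}\setminus u^2_0.$$
Since $X_3\leq X_2$, the condition $s^{2,3}$ has a reduction in $\PP_{X_2}$, and we may assume that it contains $p_0$. Using Lemma \ref{marks} (2) twice more, extend this reduction to $q\in\PP_{X_2}$ which, for some $m,m'$, marks
$$u^1_m\setminus u^2_n\quad\text{and}\quad u^1_{m'}\setminus u^2_{n'}.$$
Then $q^{1,2}\cup s^{2,3}$ is a condition. Let $k$, $N$, the indices $w_l,y_l,z$, and the condition in $\PP_{X_N}$ be as in Lemma \ref{rotation}. Recall that $y_k=N$.

We extend this condition finitely many times, passing each time to a further lower extension of $X_N$. First we apply Lemma \ref{transfer} to both marks of each of the $2k+1$ copies of $q$ and $s$. Next, for each $i<N$ and all $j,j'\in\{0,n,n'\}$, we proceed as follows. The current frame extends $R\cup T_i\cup\dots\cup T_N$, which is a natural copy of $X_{N-i+1}$. Take a reduction of the current condition to this frame which contains $p_0$. By Lemma \ref{marks} (1), extend it to a copy of a condition which marks one of the two names corresponding to $u^i_j\cap u^N_{j'}$ and $u^i_j\setminus u^N_{j'}$. Add the result to the current condition and apply Lemma \ref{transfer}.

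At the end we have a frame $Z$ and $r\in\PP_Z$, and we may assume that $Z\cap\xi_1\subseteq\zeta$. Take a generic filter containing $(Z,r)$, and write $U^i_j$ for $U_{\xi_i,j}$. All the sets to which we applied Lemma \ref{transfer} belong to $\RR_\zeta\cap\B$, which is $\B_\zeta$ by \eqref{low}. Write $U\preceq U'$ for $U\setminus U'\in\B_\zeta$. No $U^i_j$ belongs to $\B_\zeta$, because $\zeta<\xi_i$. We have:
\begin{enumerate}
\item[(a)] $U^{w_l}_m\preceq U^{y_{l-1}}_n\cap U^{y_l}_n$ for $1\leq l\leq k$.
\item[(b)] $U^{y_0}_n\preceq U^z_0$.
\item[(c)] For $i<N$ and $j\in\{0,n\}$, either $U^i_j\preceq U^N_n$ or $U^i_j\cap U^N_n\in\B_\zeta$.
\end{enumerate}
Suppose that $l\geq1$ and $U^{y_l}_n\preceq U^N_n$, as is the case for $l=k$. By (a), $U^{y_{l-1}}_n\cap U^N_n\notin\B_\zeta$, and so $U^{y_{l-1}}_n\preceq U^N_n$ by (c). By downward induction $U^{y_0}_n\preceq U^N_n$. Now (b) gives $U^z_0\cap U^N_n\notin\B_\zeta$, and (c) gives
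$$U^z_0\preceq U^N_n.$$
The same argument with $m',n'$ in place of $m,n$ gives $U^z_0\preceq U^N_{n'}$. The sets $U^N_n$ and $U^N_{n'}$ are disjoint, so $U^z_0\in\B_\zeta$. This contradiction completes the proof of Theorem \ref{no-space}, and with it the proof of Theorem \ref{main}. \qed

\end{document}
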